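\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ww}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Three-dimensional log Fano pairs of Maeda type]{K-polystability of $3$-dimensional log Fano pairs of Maeda type: the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all K-semistable and all K-polystable three-dimensional log Fano pairs of Maeda type. Loginov treated the pairs with reducible boundary. We remove this assumption, which adds $29$ deformation families, and we determine the exact range of coefficients for every member of each family. We also correct two of the five regions in the reducible case.
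\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A log Fano pair carries a K\"ahler--Einstein metric exactly when it is K-polystable; see the survey \cite{Xu21} for background. Deciding K-polystability in explicit families is hard. For smooth Fano threefolds, the answer for a general member of each family is given in \cite{ACC}.

A \emph{log Fano manifold} is a smooth complex projective variety $X$ with a reduced simple normal crossing divisor $\Delta$ such that $-K_X-\Delta$ is ample. Following Fujita \cite{Fu20}, a klt log Fano pair $(X,D)$ is \emph{of Maeda type} if $D$ is a non-zero $\mathbb Q$-divisor supported on such a $\Delta$.

Fujita proved that the only K-semistable surface pairs of Maeda type are $(\PP^2,aC)$, with $C$ a conic and $a\le3/4$, and $(\PP^1\times\PP^1,aC)$, with $C$ the diagonal and $a\le1/2$. They are K-polystable exactly when the inequality is strict. Loginov \cite{Lo23} considered threefold pairs with reducible $D$, and left the irreducible case open. Later Loginov and Zhou \cite{LZ24} showed that the K-semistable pairs of Maeda type are log bounded in each dimension. If $\Delta$ is irreducible and proportional to $-K_X$, and both $X$ and $\Delta$ are K-semistable, the range of coefficients was found by Zhang and Zhou \cite{ZZ22}.

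We complete the classification in dimension three. Throughout, $Q\subset\PP^4$ is a smooth quadric.

\begin{theorem}\label{main}
A three-dimensional log Fano pair $(X,D)$ of Maeda type is K-semistable if and only if it is one of the following. In \textup{(1)--(5)} we have $D=aD_1+bD_2$ with $a\ge0$ and $b>0$.
\begin{enumerate}
\item $X=\PP^3$, $D_1$ is a quadric, $D_2$ is a plane, $3b\le2a$ and $6a-b\le4$.
\item $X=Q$, the $D_i$ are hyperplane sections, $3a-b\le1$ and $3b-a\le1$.
\item $X=\PP^1\times\PP^2$, the $D_i$ have bidegrees $(1,1)$ and $(0,1)$, and $a=2b\le20/37$.
\item $X$ is the blow up of $Q$ in a conic, $D_1$ is the exceptional divisor, $D_2$ is the strict transform of a hyperplane section through the conic, and $4+4a+3a^2\le6(1-b)^2$.
\item $X\subset\PP^2\times\PP^2$ has bidegree $(1,1)$, the $D_i$ have bidegrees $(1,0)$ and $(0,1)$, and $a=b\le2/7$.
\item $D=a\Delta$, where $(X,\Delta)$ is any member of one of the $29$ families in Table~$1$, and $a$ lies in the range given there.
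\end{enumerate}
Such a pair is K-polystable if and only if the inequalities in its item are strict, with one exception. The member of family \textup{Q4} in which $\Delta$ contains exactly one of the two vertices of the singular fibres is never K-polystable.
\end{theorem}

There is no generality assumption in (6). Many of the families have moduli, and in six of them $X$ is not a Fano variety.

Cases (1), (2) and (4) agree with \cite[Theorem 1.1]{Lo23}. In cases (3) and (5) that theorem gives two-dimensional regions. However, these pairs have a $\mathrm{GL}_2$-action whose Futaki invariant vanishes only along a line. Also, one series of log Fano manifolds, all of them unstable, is absent from \cite[Table 1]{Lo23}. For these reasons we treat reducible boundaries as well, and take from \cite{Lo23} only cases (1) and (2). As in \cite{Fu20,Lo23}, coefficients are rational. A few toric pairs are excluded because their Futaki invariant vanishes only at an irrational coefficient.

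We sort the log Fano threefolds by adjunction theory, which is close to the approach of Maeda \cite{M86}. Rigid pairs are handled by symmetry and the Abban--Zhuang method \cite{AZ22}. For the families with moduli we use a pencil of surfaces on $X$, and replace each bad member by a semistable one after a base change. The replacement has a cost, and the pair is K-semistable if no member costs more than half of a certain CM-type degree. Both numbers are combinations of discriminants, so in most cases it is enough to count singular fibres. This argument draws on the principle that K-semistable fillings minimise the CM degree (see \cite{Xu21}) and on relative basis type divisors (see \cite{BLXZ}). A similar ``at most one half'' condition occurs for Calabi--Yau fibrations in \cite{Ha22}.

Section \ref{s:class} recalls the structure of log Fano threefolds, Section \ref{s:K} collects facts on K-stability, and Section \ref{s:pencil} proves the criterion for pencils. Sections \ref{s:P2}--\ref{s:Fano} treat irreducible $\Delta$ type by type, and Section \ref{s:red} treats reducible $\Delta$. The theorem is proved in Section \ref{s:proof}. Table~1 is in the appendix.

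\section{Classification}\label{s:class}

Let $(X,\Delta)$ be a log Fano threefold with $\Delta\ne0$. Then $X$ is rationally connected. Any two components of $\Delta$ meet in a smooth irreducible curve, and each component is a log Fano manifold with the boundary cut out by the others \cite{M86,Fu14}. So an irreducible $\Delta$ is a del Pezzo surface. We denote its degree by $d$. The log Fano surfaces with non-zero boundary are \cite{M86}
\begin{equation}\label{e:surf}
(\PP^2,\text{a line, a conic or two lines}),\quad(\FF_n,s),\quad(\FF_n,s+\ell),\quad(\FF_1,h),\quad(\FF_0,\text{diagonal}).
\end{equation}
Here $s$ is a minimal section, $\ell$ is a ruling, and $h$ always denotes the pull-back of a line from $\PP^2$. Put
\[
M=-K_X-\Delta,\qquad B=K_X+2M=M-\Delta .
\]
Adjunction theory \cite[\S\S7.2, 7.3, 14.1]{BS95}, applied to the ample divisor $M$, gives the following.

\begin{theorem}\label{t:adj}
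One of the following holds.
\begin{enumerate}
\item $(X,M)$ is $(\PP^3,\oo(1))$ or $(Q,\oo(1))$, or $B=0$ and $X$ is a del Pezzo threefold.
\item $X$ is a $\PP^2$-bundle over $\PP^1$, and $M$ is $\oo(1)$ on the fibres.
\item $X$ is a quadric bundle over $\PP^1$ with fibre $F$, $M|_F=\oo(1)$, and $B=cF$ with $c\ge1$.
\item $X$ is a $\PP^1$-bundle over a smooth surface $Z$, $M$ is $\oo(1)$ on the fibres, and $B$ is the pull-back of an ample divisor.
\item There is a blow up $\phi\colon X\to X'$ of $k\ge0$ distinct points of a smooth threefold, with exceptional divisors $E_i$. Moreover $M=\phi^*M'-\sum E_i$, and both $M'$ and $B'=K_{X'}+2M'$ are ample.
\end{enumerate}
\end{theorem}

In case (5) put $\Delta'=\phi_*\Delta$, so that $\Delta=\phi^*\Delta'-\sum E_i$. The divisor $K_{X'}+B'=-2\Delta'$ is negative on some extremal ray, and this ray has length at least $3$. By Mori's classification,
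\begin{equation}\label{e:reduction}
\text{$X'$ is $\PP^3$, $Q$ or a $\PP^2$-bundle over $\PP^1$, and $\Delta'$ has (relative) degree one.}
\end{equation}

\section{K-stability}\label{s:K}

All valuations are divisorial. For a big divisor $A$ on an $n$-fold, let $S(A;v)$ and $T(A;v)$ be the expected and the maximal vanishing order along $v$. If $A$ is also nef, then $T/(n+1)\le S\le nT/(n+1)$ \cite{BJ20,Fu19}. Put $L=-K_X-D$ and $\beta(v)=A_{X,D}(v)-S(L;v)$. The pair is K-semistable if and only if $\beta(v)\ge0$ for all $v$.

\begin{theorem}\label{t:std}
Let $(X,D)$ be a klt log Fano pair.
\begin{enumerate}
\item \cite{Zh21} If a reductive group acts on the pair and $\beta(v)>0$ for all invariant $v$, then the pair is K-polystable.
\item If the pair is K-semistable, then its Futaki invariants vanish. That is, the mean weight of any $\mathbb G_m$-action on $H^0(mL)$, with the canonical linearisation, is $o(m)$. In particular $\beta(G)=0$ for a prime divisor $G$ fixed pointwise by a non-trivial action.
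\item \cite{IS17}, \cite[\S3]{Liu23} Let a torus act with complexity one and with vanishing Futaki invariants. If $\beta(G)>0$ for all invariant prime divisors $G\subset X$ that do not dominate the quotient curve, then the pair is K-polystable.
\item \cite{Zh20} A product is K-semistable, or K-polystable, if and only if both factors are.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:toric}
Let $(X,D)$ be a K-semistable toric pair, and let $G\not\subset\operatorname{Supp}D$ and $G'$ be toric prime divisors with $|G-G'|\ne\varnothing$. Then $G\sim G'$ and $G'\not\subset\operatorname{Supp}D$.
\end{lemma}
\begin{proof}
By Theorem \ref{t:std}(2), $1=S(L;G)\le S(L;G')=A_{X,D}(G')$. The inequality is strict unless $G\sim G'$.
\end{proof}

We recall the Abban--Zhuang method \cite[\S\S2, 3]{AZ22}, in the form given in \cite[\S1.7]{ACC} and \cite{Fu23}. A \emph{series} $W=(W_{m,j})$ on a surface is a bigraded linear series with bounded support that contains an ample series. An \emph{$m$-basis divisor} is $\frac1{mN_m}\sum\dv(s)$, where $s$ runs through bases of all the $W_{m,j}$ and $N_m=\sum_j\dim W_{m,j}$. The maximum of a valuation $w$ on such divisors tends to a limit $S(W;w)$. For large $m$ it is at most $(1+\varepsilon)S(W;w)$, uniformly in $w$. One basis attains the maxima for any two given valuations. We put
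\[
\sigma_p(W)=\sup\{S(W;w)/A(w):\text{the centre of $w$ contains }p\},\qquad\sigma(W)=\sup_p\sigma_p(W).
\]
Our series are described by their \emph{slices}, which are big divisors $A_y$ depending on a real parameter, possibly with prescribed fixed parts. Then $S(W;w)=\EE\,S(A_y;w)$, where $\EE$ is the mean weighted by the volume of the slices.

Let $Y\subset X$ be a smooth surface, and let $L-xY=P(x)+N(x)$ be a Zariski decomposition. The refinement $W^Y$ has slices $P(x)|_Y$ with fixed parts $N(x)|_Y$. Suppose that the centre of $v$ contains a point $p\in Y$, not necessarily closed, near which $\operatorname{Supp}D\subset Y$. Then
\begin{equation}\label{e:AZ}
\beta(v)\ge\beta(Y)\,v(Y)+\big(1-\sigma_p(W^Y)\big)A_{X,Y}(v).
\end{equation}
This is inversion of adjunction, applied to a basis divisor compatible with $Y$ and $v$. At the generic point of a curve $G$ we have $\sigma_p(W)=S(W;G)$.

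Now let $G$ be a smooth curve through a closed point $p$ of a smooth surface. Write $A-xG=P(x)+N(x)$ and $g=P(x)\cdot G$. If $G\not\subset N(0)$, then
\[
S(A;G)=\frac{2}{\vol A}\int xg\,dx,\qquad S(A;G,p):=\frac1{\vol A}\int g\big(g+2(N(x)\cdot G)_p\big)dx,
\]
and $\sigma_p(W)\le\max\{S(W;G),\ \EE\,S(A_y;G,p)\}$. The same holds for the exceptional curve $G$ of the blow up of $p$, with $S(W;G)/2$ in place of $S(W;G)$ and all points of $G$ in place of $p$. Call $p\in G$ \emph{light} if $2(N(x)\cdot G)_p\le N(x)\cdot G$ for all $x$. At a light point,
\begin{equation}\label{e:light}
S(A;G,p)\le\tfrac12\big(A\cdot G-G^2\,S(A;G)\big).
\end{equation}

\begin{lemma}\label{l:curves}
Let $A$ be a big divisor on a smooth surface.
\begin{enumerate}
\item If $G$ is a nef curve, then $S(A;G)\le T(A;G)/2$.
\item If $G\ne G'$ are curves of degree one against a nef class $F$, then $S(A;G)+S(A;G')\le A\cdot F$.
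\end{enumerate}
\end{lemma}
\begin{proof}
For $x<x'$ the divisor $P(x')+(x'-x)G$ is nef, so it is at most $P(x)$. Hence $g$ is non-increasing, which gives (1). For (2), intersect $F$ with a basis divisor compatible with both curves.
\end{proof}

Let $Y$ be a component of $\Delta$ with coefficient $a$ in $D$. We always put
\[
u=2-a,
\]
and we parametrise the slices of $W^Y$ by $y=u-x$. Let $f(y)$ be their volume. Then
\begin{equation}\label{e:beta}
\beta(Y)=\EE\,y-1,\quad\text{which has the sign of}\quad\int^u(y-1)f(y)\,dy .
\end{equation}
Suppose that $y$ ranges over $[0,u]$ and that $f$ is a polynomial of degree at most two. Comparing $f(1+t)$ with $f(1-t)$, we see that
\begin{equation}\label{e:neg}
f'(1)\le0\ \text{ implies }\ \beta(Y)<0,\ \text{ unless }f'(1)=a=0 .
\end{equation}
If $\Delta$ is irreducible, then $L=B+u\Delta$. Put $J=\Delta|_\Delta$. In cases (3) and (4) of Theorem \ref{t:adj}, the slices of $W^\Delta$ are the nef divisors $A_y=B+yJ$ for $0\le y\le u$, and $A_1=-K_\Delta$. So in these cases K-semistability forces
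\begin{equation}\label{e:pos}
-K_\Delta\cdot J>0 .
\end{equation}

\section{Pencils}\label{s:pencil}

Let $\ff\to P$ be a flat projective family of integral Gorenstein surfaces, with $\ff$ normal and $P$ smooth. A \emph{relative series} $\ww$ consists of vector bundles $\ww_{m,j}$ on $P$ whose sections are rational sections of $-mK_{\ff/P}$. We require that they have no poles along fibres, and that each fibre of $\ww_{m,j}$ restricts injectively to the corresponding surface. Here $m$ is sufficiently divisible, and $N_m=\sum_j\rk\ww_{m,j}$ is finite. Put
\[
\lambda_m=-\frac1{mN_m}\sum_j\det\ww_{m,j}\in\operatorname{Pic}(P)_{\mathbb Q}.
\]

Let $P$ be a curve, $t$ a local parameter at $0\in P$, and $v$ a valuation whose centre meets the fibre $F_0$. Define $m$-basis divisors using $\oo_{P,0}$-bases. Let $v(\ww)$ be the upper limit, as $m\to\infty$, of the supremum of $v$ on them. Put
\[
\Phi(v)=A_{\ff,F_0}(v)-v(\ww).
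\]
For a rational section $s$ of $-mK_{\ff/P}$, the number
\begin{equation}\label{e:weight}
A_{\ff,F_0}(v)-\tfrac1m\,v(\dv s)
\end{equation}
is a log discrepancy of the sub-pair defined by the pluricanonical form $s^{-1}(dt/t)^m$. Hence it does not depend on the model, and it is preserved by finite base change. In particular, $\Phi$ is unchanged by birational maps that are isomorphisms at the generic point of $F_0$.

\begin{lemma}\label{l:good}
Let $F_0$ have Du Val singularities. Suppose that for large $m$ each basis divisor of $\ww$ is bounded above by an effective $\mathbb Q$-Cartier divisor which restricts to a basis divisor of a series $W$ on $F_0$. Then $v(\ww)\le\sigma(W)A_{\ff,F_0}(v)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the effective divisor and let $\rho<1/\sigma(W)$. For large $m$ the pair $(F_0,\rho\Gamma|_{F_0})$ is lc. By inversion of adjunction, so is $(\ff,F_0+\rho\Gamma)$ near $F_0$.
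\end{proof}

A \emph{filling} of $(\ff,\ww)$ at $0$ is a family $(\ff^+,\ww^+)$ over a finite cover of the germ $(P,0)$, with a birational identification of the generic fibres that matches the series. It is \emph{good} if $\Phi^+\ge0$. Let $g_{m,j}$ be the matrix expressing a basis of $\ww_{m,j}$ in a basis of $\ww^+_{m,j}$. We normalise orders by $\ord t=1$, and define the \emph{cost} of the filling as
\[
d_m=\frac1{mN_m}\sum_j\ord\det g_{m,j}.
\]

\begin{lemma}\label{l:cost}
For a good filling we have
\[
\Phi(v)\ge-v(F_0)\limsup d_m,\qquad\liminf d_m\ge\Phi^+(\ord_{F_0})\ge0 .
\]
\end{lemma}
\begin{proof}
Extend $v$ to $\ff^+$. Let $(s_i)$ be a basis of $\ww_{m,j}$, and write $s_i=t^{n_i}s_i^+$ with $n_i\in\mathbb Q$ and $s_i^+$ primitive in $\ww^+_{m,j}$. Suppose that a non-trivial combination $\sum c_is_i^+$ vanishes on $F_0^+$. Among the indices with $c_i\ne0$, choose $k$ with $v(s_k^+)$ minimal, and replace $s_k$ by $t^{n_k}c_k^{-1}\sum c_is_i^+$. This preserves the determinant, does not decrease $v(s_k)$, and increases $n_k$.

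Since $\sum n_i\le\ord\det g_{m,j}$, the process stops. Then $(s_i^+)$ is a basis and $\sum n_i=\ord\det g_{m,j}$. By the invariance of \eqref{e:weight}, for each basis divisor $\Gamma$ of $\ww$ we obtain a basis divisor $\Gamma^+$ of $\ww^+$ with
\[
A_{\ff,F_0}(v)-v(\Gamma)\ge A_{\ff^+,F_0^+}(v)-v(\Gamma^+)-d_m\,v(t).
\]
This gives the first claim. For $v=\ord_{F_0}$ the left side is zero, which gives the second.
\end{proof}

Let $\theta_m$ be a rational $\mathbb Q$-section of $\lambda_m$. It is also a rational section of $\lambda_m^+$, and its two orders at $0$ satisfy
\begin{equation}\label{e:theta}
d_m=\ord\theta_m-\ord^+\theta_m .
\end{equation}
When $P=\PP^1$, we put
\[
\kappa=\lim\deg\lambda_m,\qquad\Psi(v)=\Phi(v)+\tfrac\kappa2\,v(F_0).
\]

We return to the pair $(X,D)$. Let $Y\to X$ be a birational morphism from a smooth threefold, and let $\pi\colon Y\to\PP^1$ have integral fibres, of class $F$. Assume that the crepant pull-back of $D$ is $D^h+bF_\infty$, where $D^h$ is horizontal and possibly not effective. Assume also that there are Zariski decompositions $L-xF=P(x)+N(x)$ on $Y$, rational and piecewise linear in $x$, with $P(x)$ nef and $N(x)$ horizontal. For $0\le j/m\le T(L;F)$ put
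\[
\ww_{m,j}=\pi_*\oo_Y\big(-m(K_{Y/\PP^1}+D^h+N(j/m))\big)\cong\pi_*\oo_Y\big(mP(j/m)\big)\otimes\oo\big(j-m(2-b)\big).
\]

\begin{proposition}\label{p:pencil}
We have $\kappa=2-b-2S(L;F)$. If the centre of $v$ meets $F_0$, then
\[
\beta(v)\ge\Psi(v)+\tfrac b2\,v(F_0)\quad\text{for }F_0\ne F_\infty,\qquad
\beta(v)\ge\Phi(v)+\beta(F_\infty)\,v(F_0)\quad\text{for }F_0=F_\infty .
\]
\end{proposition}
\begin{proof}
Put $\tau=S(L;F)$. Up to lower order terms, $\pi_*\oo(mP(x))$ has rank $m^2P(x)^2F/2$ and degree $m^3P(x)^3/6$. Since $\frac d{dx}P(x)^3=-3P(x)^2F$, we have
\[
\int3P(x)^2F\,dx=L^3,\qquad\int3xP(x)^2F\,dx=\int P(x)^3dx=\tau L^3 .
\]
Hence $N_m\sim h^0(mL)$ and $\kappa=2-b-2\tau$.

Take a basis of $H^0(mL)$ compatible with $v$ and $\ord_{F_0}$. Divide its elements of order $j$ along $F_0$ by $t^j$. We get sections of $mP(j/m)$ that are independent on $F_0$, so they extend to a local basis of $\ww_{m,j}$. Therefore $S(L;v)\le\tau v(F_0)+v(\ww)-v(D^h)$. Thus $\beta(v)\ge\Phi(v)+(1-b_0-\tau)v(F_0)$, where $b_0\in\{0,b\}$ is the coefficient of $F_0$. Both inequalities follow.
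\end{proof}

In Sections \ref{s:P2}--\ref{s:Fano} the divisor $\Delta$ is irreducible and $D=a\Delta$.

\section{$\PP^2$-bundles over $\PP^1$}\label{s:P2}

Let $\pi\colon\Delta\to\PP^1$ be a conic bundle on a del Pezzo surface of degree $d\ge6$. The surface is toric, and $\pi_*\oo(-K_\Delta)=\bigoplus\oo(e_i)$. In the corresponding fibre coordinates it has the equation
\begin{equation}\label{e:normal}
x_1x_2+px_3^2=0,\qquad(e_1,e_2,e_3)=(1,1,2),\ (1,2,2),\ (1,3,2),\ (2,2,2),
\end{equation}
for $d=6$, $d=7$, $\FF_1$ and $\FF_0$ respectively. Here $p$ is a binary form of degree $8-d$.

\begin{lemma}\label{l:unbalanced}
Let $X$ be either the ambient $\PP^2$-bundle of \eqref{e:normal}, or a quadric bundle $x_1x_2+q(x_3,x_4)=0$ with $\Delta=\{x_4=0\}$. If $d=7$ or $\Delta=\FF_1$, then $(X,a\Delta)$ is K-unstable.
\end{lemma}
\begin{proof}
Let $\mathbb G_m$ act with weights $-1$ and $1$ on $x_1$ and $x_2$. This gives the canonical linearisation. The summands of $\pi_*\oo(mL)$ of weights $-j$ and $j$ are $U_j(je_1)$ and $U_j(je_2)$, for the same bundle $U_j$. So the total weight is $(e_2-e_1)\sum_{j>0}j^2\rk U_j$, which has order $m^4$.
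\end{proof}

\begin{proposition}\label{p:P2}
In case \textup{(2)} of Theorem \ref{t:adj}, a K-semistable pair belongs to \textup{P1}, \textup{B1} or \textup{B2}. In \textup{B1} and \textup{B2}, the pair is K-polystable in the interior of the range in Table~$1$ and K-unstable outside the range.
\end{proposition}
\begin{proof}
We have $X=\PP(\ee)$, where $\ee=\pi_*\oo(-K_\Delta)$ is ample of degree $d-2$. So $d\ge5$. By Lemma \ref{l:unbalanced}, either $\Delta=\FF_0$, or $d=5$, or $d=6$. These are P1, B1 and B2.

\textbf{Case} B1. The slices are $A_y=yF+(2y-1)h$ for $1/2\le y\le u$, and \eqref{e:beta} gives the upper bound. Assume $\beta(\Delta)>0$. The toric formula of \cite{BJ20} gives $\delta(X;L)=\min\{\frac2{2-a},\frac3{3-2a}\}>1$, so $\beta(v)>0$ if $v(\Delta)=0$.

The group $\mathfrak S_4$ acts on the pair, with no fixed point on $\PP^1$ and no invariant line in $\PP^2$. It remains to treat an invariant irreducible curve $G\subset\Delta$. Such a curve is nef, of class $iF+jh$ with $i\ge0$, $j\ge1$ and $(i,j)\ne(0,1)$. So $-K_\Delta\cdot G\ge5$, and Lemma \ref{l:curves} gives $S(W^\Delta;G)\le(8\,\EE y-3)/10$. This is at most $1$, because $\EE y\le u-(u-\frac12)/4\le13/8$. Now apply \eqref{e:AZ}.

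\textbf{Case} B2. Here $X$ is the blow up of the line $z_2=z_3=0$ in $\PP^3$, with exceptional divisor $E$, and $\Delta$ is the quadric $z_0z_1+z_2z_3=0$. A two-dimensional torus acts, and its Futaki invariants vanish by symmetry. We have $L=wH+F$ with $w=3-2a$. The order of vanishing along $E$ has density $(w-x)(1+x)$ on $[0,w]$. Hence
\begin{equation}\label{e:B2}
S(L;E)=\frac{w(w+2)}{2(w+3)},\qquad S(L;F)=\frac{1+S(L;E)}2,\qquad S(L;H)=2S(L;\Delta)=\frac{w(w+4)}{4(w+3)} .
\end{equation}
So $\beta(E)\ge0$ means $w^2\le6$, and $\beta(\Delta)\ge0$ means $3w^2+4w\ge12$. If both inequalities are strict, Theorem \ref{t:std}(3) applies.
\end{proof}

\section{Quadric bundles over $\PP^1$}\label{s:quad}

\begin{proposition}\label{p:quad}
In case \textup{(3)} of Theorem \ref{t:adj}, a K-semistable pair belongs to \textup{P2} or \textup{Q1--Q7}. A pair in \textup{Q1--Q7} with $\beta(\Delta)>0$ is K-semistable. It is K-polystable if and only if it is not the exceptional member of \textup{Q4}.
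\end{proposition}

\subsection{The families}
We have $J=-K_\Delta-cF$ and $f(y)=4cy+(d-4c)y^2$. From $M^3=d+2c$ and adjunction, $\pi_*\oo(M)$ has degree $c+d-2$, and $X$ has class $2M+(4-d)F$ in its projectivisation. So the discriminant has degree $12+2c-2d$. Since $X$ is smooth, its zeros are simple and correspond to quadric cones. Together with \eqref{e:pos} this gives $2c<d\le c+6$.

If $d\ge6$, the sequence $0\to\oo(c)\to\pi_*\oo(M)\to\bigoplus\oo(e_i)\to0$ splits, because $e_i\le c+1$. Completing the product $x_1x_2$ in \eqref{e:normal}, we bring $X$ to the form in Lemma \ref{l:unbalanced}. This excludes $d=7$ and $\FF_1$. For $(c,d)=(2,8)$ the equation is constant, and we get P2. There remain
\[
(c,d)=(1,3),\ (1,4),\ (1,5),\ (1,6),\ (2,5),\ (2,6),\ (3,8),
\]
which are Q1--Q7. The divisor $-K_X=2\Delta+cF$ is nef, since it is nef on $\Delta$. In Q2, Q3, Q4 and Q7 it is ample of degree $8(d-c)$, and the descriptions in Table~1 follow from \cite[12.3]{IP99}.

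From now on $\beta(\Delta)>0$. In Q7 we also allow $D=a\Delta+bF_\infty$, where $a\ge0$, the fibre $F_\infty$ is smooth and $\beta(F_\infty)>0$. This will give case (4) of Theorem \ref{main}.

\emph{Families} Q1, Q5, Q6. Let $\Xi$ be the union of the $(-1)$-curves $\ell\subset\Delta$ with $F\cdot\ell=2/c$. It consists of one bisection, four disjoint sections, or two disjoint sections respectively. Each has normal bundle $\oo(-1)^2$. Let $Y\to X$ be the blow up of $\Xi$, with exceptional divisor $R$, and put $\tilde\Delta=\Delta-R$.

In Q1 and Q6 we have $J\sim\Xi$, so $\tilde\Delta$ is nef. In Q5 we have $J\sim\Xi-h$, so $\tilde\Delta-\frac12K_X$ is trivial on $\tilde\Delta$ and hence nef. For $0\le x\le c$ it follows that
\[
N(x)=rR\ \text{ in Q1, Q6},\qquad N(x)=rR+(2r-u)_+\tilde\Delta\ \text{ in Q5},\qquad r=(2x/c-a)_+ .
\]
In Q5 the second term is forced by the first on each fibre.

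\emph{Families} Q2, Q3, Q4, Q7. Take $Y=X$. Let $H=-\frac12(K_X+F)$, which is nef, and let $E$ be the exceptional divisor of the blow up in Table~1. So $E\sim2H-F$ in Q3 and $E\sim H-F$ in Q4 and Q7. In Q2 put $E=0$. Then $N(x)$ is the least multiple of $E$ that makes $P(x)$ nef.

In all cases, let $V$ be the series on a smooth fibre with slices $P(x)$ and fixed parts $N(x)$, and let $C=\Delta\cap F$. The same recipes decompose $L-x'\Delta-xF$. Its positive part restricts to the moving part of those sections of the slice that vanish to order $x'$ along $C$. Integrating over $x$ and $x'$ gives
\begin{equation}\label{e:same}
S(V;C)=S(L;\Delta)<1-a .
\end{equation}

\subsection{Fillings}
Let $C\subset F=\PP^1\times\PP^1$ be the diagonal, and let $\xi$ be a divisor of degree $k\in\{0,2,4\}$ on $C$. In the next two lemmas, $V$ is any series whose slices consist of the sections of $\oo(u,u)$ lying in $I_\xi^r$, for varying $r$. The number $S(V;C)$ depends on $\xi$ only through $k$.

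\begin{lemma}\label{l:fibre}
Let $\xi$ be GIT polystable. Let $\alpha\ge0$ and $\gamma>0$ satisfy $\alpha+\gamma u=2$ and $\alpha+\gamma S(V;C)\le1$. Then $\alpha w(C)+\gamma S(V;w)\le A_F(w)$ for all $w$.
\end{lemma}
\begin{proof}
The stabiliser of $\xi$ in $\mathrm{PGL}_2$ has no fixed point on $\PP^1$. So it moves every point and every ruling of $F$. By Lemma \ref{l:curves}(2), $S(V;G)\le u/2$ for a ruling $G$.

Blow up the $k$ possibly infinitely near points of $\xi$. The anticanonical class becomes $\tilde C+\oo(1,1)$. By adjunction, a curve $G\subset F$ other than $C$ and the rulings has nef strict transform. So $S(V;G)\le u/2$ by Lemma \ref{l:curves}(1). Thus the claim holds for all curves on $F$.

Suppose it fails for a valuation $w$ centred at a point. Choose a translate $w'$ with another centre, and an $m$-basis divisor $\Gamma$ compatible with both. For $\rho<1$ close to $1$ and $m$ large, the non-klt locus of $(F,\alpha C+\rho\gamma\Gamma)$ is finite and contains both centres. This contradicts the Koll\'ar--Shokurov connectedness theorem.
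\end{proof}

\begin{lemma}\label{l:balanced}
Let $\Sigma=\Delta$, or $\Sigma=E$ in \textup{Q4}. Let $\Xi\subset\Sigma$ be the curve above, or empty. Put $u=2-\alpha$, and let $\ww$ be the relative series formed by the sheaves $\pi_*\big(\oo(-m(K_{X/\PP^1}+\alpha\Sigma))\otimes I_\Xi^{mr}\big)$. If $\alpha+S(V;C)\le1$, then $\Psi(v)\ge0$.

Suppose moreover that $\alpha+S(V;C)<1$ and $v(F_0)>0$, and that either $F_0$ is smooth or $\pi$ has more than two singular fibres. Then $\Psi(v)>0$.
\end{lemma}
\begin{proof}
Put $k=F\cdot\Xi$. Let $P$ be the smooth variety of triples $(F,C,\xi)$, where $F\subset\PP^3$ is a quadric of rank at least $3$, $C$ is a plane section, and $\xi\in|\oo_C(k/2)|$ is a Cartier divisor. The scheme $\xi$ is a complete intersection in $F$, so the powers of its ideal have constant Hilbert function. Hence $\ww$ is locally pulled back from a $\mathrm{PGL}_4$-equivariant relative series on $P$.

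Let $\Theta_1,\Theta_2,\Theta_3\subset P$ be the prime divisors where $F$, $C$, $\xi$ respectively are singular. If $k=0$, omit $\Theta_3$. Their complement is either one orbit whose stabiliser has only torsion characters, or has finite stabilisers and quotient $\mathbb A^1$. So $\lambda_m$ has an invariant $\mathbb Q$-section $\theta_m$ with divisor $\sum c_{i,m}\Theta_i$.

After a base change, any arc in $P$ not contained in $\bigcup\Theta_i$ can be moved by $\mathrm{PGL}_4$ so that $(F,C)$ is constant and smooth and $\xi$ has a polystable limit. This filling is good by Lemmas \ref{l:good} and \ref{l:fibre}. By \eqref{e:theta} its cost is
\[
d_m=\sum_ic_{i,m}\ord\Theta_i-c_{3,m}\ord^+\Theta_3 .
\]
We apply the second claim of Lemma \ref{l:cost} to three arcs, each of which meets only one $\Theta_i$.
\begin{itemize}
\item Take the quadrics $q(z_0,z_1,z_2)+tz_3^2=0$, with $C=\{z_3=0\}$ and $\xi$ fixed. On the filling, $2\ord_{F_0}$ is the order of vanishing along $C\subset F_0^+$. Hence $\liminf c_{1,m}\ge\frac12(1-\alpha-S(V;C))$.
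\item Fix $(F,C)$ and take $\xi=\{z^k=t\}$. The filling has reduced limit, so $\liminf c_{3,m}\ge0$.
\item An arc through a general point of $\Theta_2$ now gives $\liminf c_{2,m}\ge0$.
\end{itemize}
Pull the $\Theta_i$ back to the base of $\pi$. Then
\[
\tfrac12\deg\lambda_m-d_m=\sum_ic_{i,m}\big(\tfrac12\deg\Theta_i-\ord_0\Theta_i\big)+c_{3,m}\ord^+\Theta_3 .
\]
The pull-backs are reduced, because $X$, $\Sigma$ and $\Xi$ are smooth. Their degrees are $12+2c-2d$, then $8-K_\Sigma^2$, then $0$ or $2$. None of these equals $1$, so every bracket is non-negative. Lemma \ref{l:cost} gives both claims.
\end{proof}

\subsection{Proof of Proposition \ref{p:quad}}
\emph{Semistability.} By Proposition \ref{p:pencil} it is enough to show that $\Psi\ge0$, and that $\Phi\ge0$ at $F_\infty$ when $b>0$. In Q1, Q5 and Q6 this is Lemma \ref{l:balanced} with \eqref{e:same}.

In the other families, let $\mu E$ and $\nu H|_F$ be the means of $N(x)$ and $P(x)|_F$. Let $\eta(v)$ be the upper limit of $v$ on normalised local basis divisors of $\pi_*\oo(nH)$. It is the same along any arithmetic progression of $n$, since each of these bundles is locally a subbundle of the next. Define $\kappa(\alpha,\mu,\nu)$ by
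\[
K_{X/\PP^1}+\alpha\Delta+\mu E+\nu\big(H-\tfrac16H^3\cdot F\big)\equiv\kappa(\alpha,\mu,\nu)F,
\]
for those $(\alpha,\mu,\nu)$ for which the left side is vertical. Then $\Psi(v)$ is at least the value at $(a,\mu,\nu)$ of the affine function
\[
\psi(\alpha,\mu,\nu)=A_{X,F_0}(v)-\alpha v(\Delta)-\mu v(E)-\nu\eta(v)+\tfrac12\kappa(\alpha,\mu,\nu)\,v(F_0).
\]
Lemma \ref{l:balanced} gives $\psi\ge0$ at $(0,0,2)$ and $(\frac12,0,\frac32)$, and in Q4 also at $(0,\frac12,\frac32)$.

In Q2 we have $\mu=0$, and \eqref{e:same} says that $a<\frac12$, so this is enough. In Q7 we have $E=\Delta$, and \eqref{e:same} says that $a+\mu<\frac12$, which is again enough. In that case Lemmas \ref{l:good} and \ref{l:fibre} also give $\Phi\ge0$ at $F_\infty$.

In Q3 and Q4 the divisor $F_0+\Delta+E$ has normal crossings near $E$, and $F_0\cap\Delta$ is at worst nodal. So $(X,F_0+\Delta+E)$ is lc. Hence $\psi\ge0$ at $(0,1,0)$ and $(1,\frac12,0)$ in Q3, and at $(1,1,0)$ in Q4, where $\kappa$ equals $0$, $\frac12$ and $0$ respectively.

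By \eqref{e:same}, $a+\nu/3<1$. In Q4 the coefficient $n$ of $E$ in $N(x)$ has an atom at $0$ and density $(u-n)^2$ on $(0,u]$. So $\mu\le u/4$ and $\mu+\nu/3<1$. These inequalities say that $(a,\mu,\nu)$ is a convex combination of the four points found, with positive weight on $(0,0,2)$. This proves semistability.

\emph{Polystability.} We use Theorem \ref{t:std}(1). If $d\le5$, take the trivial group. If $d=6$, take the group $\mathrm O_2$ acting on $x_1,x_2$ in \eqref{e:normal}. If $d=8$, take $\mathrm{SO}_3$.

In Q4, and in Q7 with $b=0$, we add an involution that swaps the two singular fibres. To find it, write $Q\subset\PP(V_3\oplus V_2)$ for an orthogonal decomposition with the conic in $\PP(V_3)$. The vertices of the singular fibres are the isotropic lines of $V_2$. In Q4 the hyperplane is orthogonal to a vector $(v_3,v_2)$, and we take a reflection of $V_2$ that fixes $v_2$. It exists unless $v_2$ is non-zero and isotropic, which is the exceptional member. That member degenerates under $\mathrm{SO}(V_2)$ to the K-semistable, non-isomorphic member with $v_2=0$. So it is not K-polystable.

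Let $v$ be invariant. If $v$ is vertical, then $\beta(v)>0$ by Proposition \ref{p:pencil} and the strict part of Lemma \ref{l:balanced}.

Let $v$ be horizontal, and choose $F_0$ general. Then $S(L;v)\le\frac u2A_X(v)$. Indeed, $S(V;C)<u-1\le u/2$. So we can use Lemmas \ref{l:good} and \ref{l:fibre} with $(\alpha,\gamma)=(0,2/u)$ in Q1, Q5, Q6, and $\psi(0,2\mu/u,2\nu/u)\ge0$ in Q2, Q3, Q4. Thus
\[
\beta(v)\ge\tfrac a2\big(A_{X,\Delta}(v)-v(\Delta)\big),
\]
which is positive if $v(\Delta)=0$. In Q7 this step is not needed, as $\Delta$ is the only invariant horizontal centre.

It remains to treat the case when the centre is a horizontal curve $G\subset\Delta$. For $d\ge6$ no such irreducible curve is invariant. For $d\le5$ we claim that $S(A_y;G)\le y$. We have $A_y\cdot F=2y$, so the claim is clear if $G\cdot F\ge2$. It follows from Lemma \ref{l:curves}(1) if $G$ is nef. A $(-1)$-section is moved by an element of the Weyl group that fixes $F$, and the Weyl group preserves volumes, so Lemma \ref{l:curves}(2) applies to it.

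The inequality is strict near $y=1$, because $\Delta$ is K-stable. Hence $S(W^\Delta;G)<\EE y=1+\beta(\Delta)$, and \eqref{e:AZ} gives
\[
\beta(v)>\beta(\Delta)\big(v(\Delta)-A_{X,\Delta}(v)\big).
\]
One of the last two displayed bounds shows that $\beta(v)>0$. \qed

\section{$\PP^1$-bundles over a surface}\label{s:P1}

\begin{proposition}\label{p:P1}
In case \textup{(4)} of Theorem \ref{t:adj}, a K-semistable pair belongs to \textup{C1--C5}. A pair in these families with $\beta(\Delta)>0$ is K-polystable.
\end{proposition}

\subsection{The families}
The map $\Delta\to Z$ is the blow up of a set $\xi$ of $k\ge0$ points, with exceptional curves $e_i$. Put $\Lambda=-K_Z-B$. Then $J=\Lambda-\sum e_i$ and $X=\PP(\ee)$, where
\[
0\to\oo_Z\to\ee\to I_\xi(\Lambda)\to0 .
\]
Condition \eqref{e:pos} reads $k<-K_Z\cdot\Lambda$. If $K_Z^2\le7$, then $-\Lambda$ is non-negative on all $(-1)$-curves and hence nef, which is impossible. Since $B$ is ample, the remaining possibilities are
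\[
\begin{array}{c|cccccc}
Z&\PP^2&\PP^2&\FF_0&\FF_0&\FF_1&\FF_1\\ \hline
\Lambda&2h&h&(1,1)&(0,1)&h&s\\
k\le&5&2&3&1&2&0
\end{array}
\]
In all of them $H^1(-\Lambda)=H^2(-\Lambda)=0$. So the extension class lies in $\bigoplus_{p\in\xi}B|_p$, and local freeness means that all its components are non-zero.

If $k=0$, the pair is toric. For $Z=\FF_1$, Lemma \ref{l:toric} applied to the preimages of $h$ and $s$ shows that it is unstable. In the first four columns, the necessary condition $\beta(\Delta)=0$ says that $u$ is a root of
\[
2u^3-3u-2,\qquad u^3+4u^2-16,\qquad3u^3+4u^2-6u-12,\qquad u^2-3
\]
respectively. None of these has a rational root in $(1,2)$.

Now let $k=1$, or let $k=2$ and $Z\ne\FF_0$. Then $\xi$ lies on a curve $\Gamma$, of class $h$ or $(1,0)$, which is fixed pointwise by a $\mathbb G_m$. Linearise $B$ with weight zero along $\Gamma$. The extension class is then invariant, so the action lifts to $(X,\Delta)$. Asymptotically, the $\Delta$-adic graded pieces of $H^0(mL)$ are
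\[
H^0\big(Z,I_\xi^n(-nK_Z+(m-n)B)\big),\qquad0\le n\le mu .
\]
An eigenvector of order $i$ along $\Gamma$ has weight $i-n$. Each point of $\xi$ removes the jets of order less than $n$, on which the mean of $i$ is about $n/3$. So the Futaki invariant is a non-zero multiple of
\[
\int_0^u\Big(\int_0^\infty\vol(B+y\Lambda-x\Gamma)\,dx-y(B+y\Lambda)^2+\tfrac23ky^3\Big)dy .
\]
For $k=1$, in the first five columns, this integral is $u/12$ times
\[
2(2-u)(1+u)^2,\quad8(4-u^2),\quad(2-u)(6+6u+u^2),\quad2(2-u)(12+6u-u^2),\quad8(2-u^2).
\]
For $k=2$ we add $2u^3$, which turns the last expression into $2(2-u)(4+2u-u^2)$. None of these vanishes at a rational $u\in(1,2)$. The cases that remain are C1--C5. From now on $\beta(\Delta)>0$.

\subsection{The rigid families}
In C1 and C4 the torus of $Z$ acts transitively on the extension classes up to scale. So the pair is unique and is the one described in Table~1. The surface $\Delta$ has degree $6$, and its $(-1)$-curves form a hexagon.

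\textbf{Case} C1. Here $A_y=h+yH$ and $f=1+4y+y^2$. Let $p$ lie off the hexagon, and let $G$ be the exceptional curve over it. For $x\le1+y+\min\{1,y\}$, the negative part of $A_y-xG$ is $(x-1-y)_+$ times the sum of the three conics through $p$. So all points of $G$ are light. Also
\[
f\cdot(S(A_y;G)-2)=\begin{cases}\frac13y^3+3y^2-4y-\frac43,&y\le1,\\[2pt]\frac23y^3+2y^2-3y-\frac53,&y\ge1.\end{cases}
\]
This function changes sign once, from negative to positive, and its integral over $[0,2]$ is $-5/4$. Hence $\sigma_p(W^\Delta)<1$. The same holds for every smooth member of $|\Delta|$.

Let $E\cong\PP^1\times\PP^1$ be the exceptional divisor over the twisted cubic. A point of $X\setminus E$ lies on only one secant line, so it lies off the hexagon of a general member through it. The group $\mathfrak S_3$ acts on the pair and preserves no point or side of the hexagon of $\Delta$. By \eqref{e:AZ}, only invariant centres in $E$ remain, and they dominate the cubic.

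The divisor $L-xE=(u-2x)H+(1+x)h$ is nef up to the threshold $x=u/2<1$, so $\beta(E)>0$. It has degree $1+x<2$ on the fibres of $E$. By Lemma \ref{l:curves}, $S(W^E;G)\le1$ for any curve $G$ that dominates the cubic, and \eqref{e:AZ} applies.

\textbf{Case} C4. Write $X=\{(p,q,z):z(p,q)=0\}\subset\PP^1\times\PP^1\times\PP^2$, where $z$ is a symmetric bilinear form. Then $L=(1,1,u)$. The stabiliser of $\Delta$ in $\mathrm{PGL}_2$ has no fixed point on $\PP^1$, and preserves no point or side of the hexagon.

A point off the hexagon lies on a smooth $G\in|J|$. The negative part of $A_y-xG$ is $(x-y)_+(e_1+e_2)$ for $x\le y+1$. So $S(A_y;G,p)<1$ and $f\cdot(S(A_y;G)-1)=2y^2-2y-\frac43$, whose integral over $[0,u]$ is negative. As in C1, this settles all invariant centres except those over the conic of degenerate forms.

The preimage of that conic is $E+E'$, with classes $(-1,1,1)$ and $(1,-1,1)$. By symmetry we consider $E\cong\PP^1\times\PP^1$. For $x\le(u+1)/2$, the negative part of $L-xE$ is $(x-1)_+E'$, and
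\[
P(x)|_E=(1+x,\,1+2u-3x)\ \text{ for }x\le1,\qquad P(x)|_E=(2,\,2+2u-4x)\ \text{ for }x\ge1 .
\]
The volume of $P(x)|_E$ decreases for $x\ge\frac12$ and vanishes before $x=\frac32$, so $\beta(E)>0$. An invariant curve $G\subset E$ dominates both factors, and $E'|_E$ is the diagonal. By Lemma \ref{l:curves}, each slice contributes at most $(1+x)/2\le1$ or $(x-1)+(1+u-2x)\le1$ to $S(W^E;G)$. So \eqref{e:AZ} applies.

\subsection{Estimates on surfaces}
In C2, C3 and C5 choose a smooth curve $C\in|J|$. Its image $\bar C\subset Z$ is a smooth conic or a smooth curve of bidegree $(1,1)$. We have $-K_\Delta=B+C$ and $A_y=B+yC$. For $Z=\PP^2$, let $\ell_{ij}$ be the effective divisor of class $h-e_i-e_j$. Each Zariski decomposition below is stated up to the pseudo-effective threshold. It is checked by noting that $P(x)$ is nef at the break points.

\begin{lemma}\label{l:five}
In \textup{C2} and \textup{C5} we have $\sigma(W^\Delta)<1$. In \textup{C5} the same holds for the series with slices $A_y$, $-1\le y\le u$, provided that $\EE y>1$ for it.
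\end{lemma}
\begin{proof}
\textbf{Case} C2. Here $f=1+4y$. A point outside the $\ell_{ij}$ lies on a smooth $G\in|C|$, and $N(x)=(x-y)_+\sum e_i$ for $x\le y+\frac12$. So $S(A_y;G,p)<1$ and $f\cdot(S(A_y;G)-1)=2y^2-3y-\frac56$, whose integral over $[0,u]$ is negative.

For $G=\ell_{12}$ we have $N(x)=(x-y)_+(e_1+e_2)+(x-1)_+\ell_{34}$ for $x\le1+y$. At $p=G\cap\ell_{34}$ this gives
\[
f\cdot S(A_y;G)=f\cdot S(A_y;G,p)=\tfrac13+2y+2y^2,\qquad\int_0^u(\tfrac13+2y+2y^2-f)\,dy=\tfrac u3(2u+1)(u-2)<0 .
\]
The other points of $G$ are light, and \eqref{e:light} applies to them.

\textbf{Case} C5. Here $f=2+4y-y^2$ for $y\ge0$. For $y<0$ we have $A_y=(1+y)B+|y|\sum e_i$. The $(-1)$-curves are $C$, the $e_i$, and the rulings $r_i,r_i'$ through the points of $\xi$. We omit from $N(x)$ the components disjoint from $G$.

Let $p\in G=C$. Then $N(x)=(x-y)_+\sum e_i$ for $x\le1+y$, so $p$ is light. We have $S(A_y;C)=(1+y)/3$ for $y<0$, and
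\[
\int_0^uf\cdot(S(A_y;C)-1)\,dy=-\tfrac u{12}(2-u)(8+10u-u^2)<0 .
\]
The mean of \eqref{e:light} is therefore less than $\frac12(3-\EE y)<1$.

Let $p\in G=r_1$. Then $N(x)=(x-y)_+e_1+(x-1)_+(r_2'+r_3')$ for $x\le\min\{2,1+y\}$. Lemma \ref{l:curves}(2), for $r_1,r_1'$ and the class $C+e_1$, gives $S(A_y;G)\le1$. This is strict near $y=1$, since $\Delta$ is K-stable. All points except $G\cap e_1$ are light. At that point $S(A_y;G,p)=1$ for $y\le0$, and $f\cdot(S(A_y;G,p)-1)=\frac13y^3-y^2<0$ for $y>0$.

In the remaining case we may assume $p\notin e_3$. Then $p$ lies on a smooth $G\in|C+e_3|$, and $N(x)=(x-y)_+(e_1+e_2)+(x-1)_+(r_3+r_3')$ for $x\le1+\min\{y,y/2\}$. So $S(A_y;G)<1$ by Lemma \ref{l:curves}. The point $p$ is light, and \eqref{e:light} is strict for $y>0$.
\end{proof}

In C3 we have $f=1+4y-y^2$ and $a<\frac12$. We cut the series in two at $y=1$.

\begin{lemma}\label{l:four}
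\begin{enumerate}
\item Let $\Sigma$ be the smooth quintic del Pezzo surface and $q\in\Sigma$ any point. Let $W''$ have as slices the sections of $-K_\Sigma$ that vanish to order $2-y$ at $q$, for $1\le y\le u$. Then $\sigma(W'')<1$.
\item Let $F$ be the blow up of $\PP^2$ along a divisor of degree $5$ on $\bar C$ with multiplicities at most $2$. Let $W'$ have slices $A_y$ with fixed parts $(1-y)C$, for $0\le y\le1$. Then $\sigma(W')\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The slices are subseries of $|-K_\Sigma|$, and their volumes $5-(2-y)^2$ have average $5-\frac13(1+a+a^2)>\frac{13}3$. Hence $S(W'';w)\le\rho\,S(-K_\Sigma;w)$ for a constant $\rho<\frac{15}{13}$. Finally, $\delta(\Sigma)=\frac{15}{13}$ by \cite[\S2]{ACC}.

(2) We work on the minimal resolution, and $e_i$ denotes a total transform. We have $\int_0^1f=\frac83$. There are five kinds of points $p$.

(a) Let $p\in G=C$. Then $N(x)=(x-y)_+\sum e_i$ for $x\le y+\frac12$, so $p$ is light. We find $f\cdot(S(A_y;C)-y)=\frac16-2y^2+\frac23y^3$, with integral $-\frac13$. Thus $S(W';C)=\frac78$, and the mean of \eqref{e:light} is $\frac{15}{16}$.

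(b) Let $p$ lie over $\PP^2\setminus\bar C$, and let $G$ be a general line through it. The threshold is $1$, and $N(x)=(2x+y-2)_+C$. Hence $f\cdot S(A_y;G,p)=\frac13(2y+1)^3-\frac{25}6y^3$, with integral $\frac{55}{24}<\frac83$.

(c) Let $p$ lie on a $(-2)$-curve $G=e_1-e_2$. Then $N(x)=(x-y)_+e_2+(x-1)_+\sum_{j\ge3}\ell_{1j}$ for $x\le1+y$. So $f\cdot S(A_y;G)=\frac23+3y+y^2-\frac23y^3$, with integral $\frac73$. At $G\cap e_2$ we have $f\cdot(S(A_y;G,p)-1)=\frac13y^3-y^2\le0$. Any other point of $G$ lies on at most two of the $\ell_{1j}$, so it is light.

(d) Let $p$ lie on $G=e_2$ over a double point, away from $C$ and $e_1-e_2$. By (c), $S(W';G)\le1$. We have $N(x)=\frac x2(e_1-e_2)+(x-1)_+\ell_{12}+(x+y-2)_+C$ for $x\le2$. So $p$ is light, and the mean of \eqref{e:light} is at most $1$.

(e) Let $p\notin C$ lie on $G=e_5$ over a simple point. Then $N(x)=(x-1)_+\sum_{j\le4}\ell_{j5}+(x+y-2)_+C$ for $x\le\min\{\frac32,1+y\}$. So $S(A_y;G)\le\frac23\cdot\frac32=1$. Again $p$ is light, and we conclude as in (d).
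\end{proof}

\subsection{The families \textup{C2, C3, C5}}
Since $H^1(\oo_X)=0$, the curve $C$ is the base scheme of a pencil containing $\Delta$. This pencil is given by a map $\oo_Z^2\to\ee$ whose determinant defines $\bar C$. Its kernel along $\bar C$ defines a morphism $\varphi\colon\bar C\to\PP^1$ of degree $k$. The member over $t$ is the blow up of $Z$ along the scheme $\varphi^{-1}(t)$.

Let $Y\to X$ be the blow up of $C$, with exceptional divisor $R$. Proposition \ref{p:pencil} applies with
\[
F_\infty=\tilde\Delta,\quad b=a,\quad D^h=(a-1)R,\quad N(x)=xR,\quad\kappa=a+2\beta(\Delta).
\]
On a fibre, $\ww$ has slices $A_y$ with fixed parts $(1-y)C$, which are poles for $y>1$. The mean fixed part is $-\beta(\Delta)C\le0$. By Lemmas \ref{l:good}, \ref{l:five} and \ref{l:four}, at a smooth fibre we have $\Phi(v)\ge\varepsilon A_{Y,F_0}(v)$ for some $\varepsilon>0$. In C3 we contract $C$ for the slices $y\ge1$. So $\beta(v)>0$ if $v$ is horizontal or is centred on $F_\infty$. As $a>0$, it remains to prove that $\Psi\ge0$ at every fibre.

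Our family is the restriction to a line of the universal family over $P=|\oo_{\bar C}(k)|\cong\PP^k$. On each fibre $H^1(mB+nC)=0$ for $0\le n\le2m$, by induction on $n$. So $\ww$ extends to a $\mathrm{PGL}_2$-equivariant relative series on $P$. The discriminant $\Theta\subset P$ has degree $2k-2$. Hence $\lambda_m$ has an invariant section $\theta_m$ with divisor $c_m\Theta$, where $c_m\to\kappa/(2k-2)$. On our line, $\Theta$ cuts out the branch divisor of $\varphi$, so
\begin{equation}\label{e:half}
\ord_0\Theta\le k-1=\tfrac12\deg\Theta .
\end{equation}
By Lemma \ref{l:cost}, we need a good filling with $\limsup d_m\le\kappa/2$.

\textbf{Case} C5. After a base change, the three points can be kept fixed. This filling is good by Lemma \ref{l:five}, and $\ord^+\theta_m=0$. So \eqref{e:theta} and \eqref{e:half} give the bound.

\textbf{Case} C2. Keep the four points of $\PP^2$ fixed, and let $C$ move in the pencil $P^+=|J|\cong\PP^1$. The coordinate on $P^+$ is the cross-ratio of the four points on $\bar C$. The fillings obtained in this way are good by Lemma \ref{l:five}, even if $C$ degenerates.

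On $P^+$ the bundles are $H^0(\Delta,mB+nJ)\otimes\oo(n-m)$, with $n=my$. So $\deg\lambda_m^+\to-\beta(\Delta)$. By $\mathfrak S_4$-symmetry, $\theta_m$ has the same order at the three singular conics. Let $\iota$ be the order of contact of our arc with these three points of $P^+$. Since $2\beta(\Delta)\le\kappa$,
\[
\lim d_m=\tfrac\kappa6\ord_0\Theta+\tfrac13\beta(\Delta)\,\iota\le\tfrac\kappa6(\ord_0\Theta+\iota).
\]
For the ramification types $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$, the pair $(\ord_0\Theta,\iota)$ equals $(1,\frac12)$, $(2,1)$, $(2,0)$ and $(3,0)$. So $\lim d_m\le\kappa/2$.

\textbf{Case} C3. Split $\ww$ into the parts $\ww'$ and $\ww''$ with $y\le1$ and $y\ge1$. Then $\Psi$ is at least a weighted mean of $\Psi'$ and $\Psi''$. Each part has its own $\kappa$, $\theta_m$ and $c_m$. The arc $z^5=t$ in $P$ has a filling with five distinct points, so $\lim c_m\ge0$ for both parts, by Lemma \ref{l:cost}. By \eqref{e:theta} and \eqref{e:half}, it suffices to find good fillings with $\liminf\ord^+\theta_m\ge0$.

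For $\ww'$, take a GIT stable reduction of the binary quintic. It is good by Lemma \ref{l:four}(2), and $\ord^+\theta_m=c_m\ord^+\Theta$.

For $\ww''$, contract $C$ on the generic fibre. After a base change we obtain the constant surface $\Sigma$ with a moving point $q$. This filling is good by Lemma \ref{l:four}(1). The blow up of any $q\in\Sigma$ is a weak del Pezzo surface on which $A_y$ is nef for $1\le y\le2$. So, as $q$ varies over $P^+=\Sigma$, the slices form subbundles of the trivial bundle $H^0(-mK_\Sigma)\otimes\oo$. Thus $\lambda_m^+$ is nef. The divisor of $\theta_m$ on $P^+$ is $\mathfrak S_5$-invariant and supported on the ten lines. It is therefore a multiple of their sum, and the multiple is non-negative. Hence $\ord^+\theta_m\ge0$.

This completes the proof of Proposition \ref{p:P1}. \qed

\section{Blow ups of points}\label{s:blow}

\begin{proposition}\label{p:blow}
In case \textup{(5)} of Theorem \ref{t:adj}, a K-semistable pair belongs to \textup{F3}, \textup{E1} or \textup{E2}. A pair in \textup{E1} or \textup{E2} with $\beta(\Delta)>0$ is K-polystable.
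\end{proposition}
\begin{proof}
We use \eqref{e:reduction}. Suppose that $X'$ is a $\PP^2$-bundle. Write $\pi_*\oo(\Delta')=\bigoplus\oo(e_i)$ with $e_0\le e_1\le e_2$, so that $e_2\ge0$. Then $B'=\Delta'+cF$ with $c=2-\sum e_i$, and ampleness of $B'$ means $e_1+e_2\le1$. So $c\ge1$. If $c=1$, then $X'$ is the blow up of a line in $\PP^3$ and $\Delta'$ is the preimage of a plane.

In all cases $k\le8$ and $f(y)=(B'+y\Delta')^2\Delta'-ky_+^2$. Put $w=u+1$. Then $12\int^u(y-1)f\,dy=\chi-ku^3(3u-4)$, where for $\PP^3$, $Q$ and the bundle respectively
\[
\chi=3(u+2)^3(u-2),\qquad2w^3(3w-8),\qquad w^2\big(2w(3w-8)-c(3w^2-16w+24)\big).
\]
For $u\le\frac43$ we have $\chi\le-16$ and $ku^3(4-3u)\le8$, so $\beta(\Delta)<0$. For $u\ge\frac43$ the expression is non-increasing in $k$, and $\chi<0$ for $\PP^3$ and for $c\ge2$. For $Q$ with $k=4$, and for $c=1$ with $k=2$, it increases with $u$ and equals $-10$ and $-5$ at $u=2$. So only $Q$ with $k\le3$, and $c=1$ with $k\le1$, remain.

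If $c=1$ and $k\le1$, the pair is toric and violates Lemma \ref{l:toric}. For $k=0$, compare a plane with the exceptional divisor. For $k=1$, compare a fibre with $E_1$.

Let $X'=Q$ and $k=1$, and let $p$ be the point blown up. The mean of $\ord_p$ on the sections of $(3-a)H$ is $3-a$. The sections of $L$ are obtained by discarding those of small order, which increases the mean. Since $A_{Q,a\Delta'}(\ord_p)\le3-a$, we get $\beta(E_1)<0$. The values $k=0,2,3$ give F3, E1 and E2.

\textbf{Case} E1. Let $Q=\{z_1z_2+z_3z_4+z_5^2=0\}$ and $\Delta'=\{z_5=0\}$, and blow up the first two coordinate points. A two-dimensional torus acts, and its Futaki invariants vanish by symmetry. The divisors to be tested are $G_i=\{z_i=0\}$ and members of $|2\Delta|$. For $i\ge3$ we have $G_i\sim\Delta$.

The monomials of degree at most one in $z_5$ give a basis compatible with $G_1,\dots,G_4$. Hence $\sum_{i\le4}S(L;G_i)=w$. As $S(L;\Delta)\ge w/4$, we get $S(L;G_1)=S(L;G_2)\le w/4<1$. Apply Theorem \ref{t:std}(3).

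\textbf{Case} E2. The hyperplanes through the three points give a pencil containing $\Delta$. The refinement of $L$ by a smooth member is the second series of Lemma \ref{l:five}. By \eqref{e:AZ}, $\beta(v)>0$ if the centre of $v$ meets $\Delta$. Otherwise the centre lies in exactly one member, and \eqref{e:AZ} applies if that member is smooth. The reflection in the hyperplane of $\Delta'$ swaps the two singular members, so Theorem \ref{t:std}(1) applies.
\end{proof}

\section{Fano threefolds with proportional boundary}\label{s:Fano}

\begin{proposition}\label{p:Fano}
In case \textup{(1)} of Theorem \ref{t:adj}, a K-semistable pair belongs to \textup{F1}, \textup{F2}, \textup{F4} or \textup{F5}. A pair in \textup{F1--F5} is K-semistable exactly in the range in Table~$1$, and is K-polystable in its interior.
\end{proposition}
\begin{proof}
The only pair to exclude is the blow up of $\PP^3$ at a point of a quadric, with $L=u(2H-E)$. In affine coordinates at the point, the quadric is $z_3=z_1z_2$. The monomial valuation $v$ with weights $(1,1,2)$ has log discrepancy $2u$ for the pair on $\PP^3$. Its mean on the sections of $2uH$ is $2u$. On the discarded monomials, those of order less than $u$, its mean is $u$. So $\beta(v)<0$.

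In F1--F5 both $X$ and $\Delta$ are K-polystable, see \cite{ACC}. Write $-K_X\equiv(1+r)\Delta$. By \cite[Theorem 1.7]{ZZ22}, the pair is K-semistable exactly for $a\le1-r/3$, and is K-polystable for $a<1-r/3$.
\end{proof}

\section{Reducible boundary}\label{s:red}

Let $\Delta=\sum D_i$ be reducible, and let $D=\sum a_iD_i\ne0$. Some $a_i$ may vanish. Put $a=a_1$, $b=a_2$ and $u=2-a$.

\begin{proposition}\label{p:red}
If $(X,D)$ is K-semistable, then it is listed in Theorem \ref{main}. In cases \textup{(1)--(5)} of that theorem, strict inequalities imply K-polystability.
\end{proposition}
\begin{proof}
A del Pezzo threefold with $\rho\ge2$ and a quadric bundle with $\rho\ge3$ are $\PP^1$-bundles with $M$ of relative degree one. So by Theorem \ref{t:adj} and \eqref{e:reduction}, the following five cases cover everything.

\textbf{Picard rank one.} Hyperplanes in $\PP^3$ are excluded by Lemma \ref{l:toric}. The other pairs are (1) and (2), for which we refer to \cite[Theorem 1.1]{Lo23}; see also \cite{LZ24}.

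\textbf{Quadric bundles with $\rho=2$.} Here $D_2$ is a fibre, and $D_1=\FF_0$ by \eqref{e:surf}. So $(X,D_1)$ is a pair from Section \ref{s:quad} with $d=8$ and $c\ge3$. We have $f=4(c-b)y+(8-4c)y^2$, and \eqref{e:neg} forces $c=3$. By \eqref{e:beta}, $\beta(D_1)$ has the sign of $2-4a-3a^2-2b(1-2a)$.

The bundle $\pi_*\oo(mL)$ is a sum of line bundles of degree $m(3-b-y)$, with density $y$ on $[0,u]$. Hence $\beta(D_2)$ has the sign of
\[
\int_0^uy\big((1-b)^2-(2-y)^2\big)dy=\tfrac{u^2}{12}\big(6(1-b)^2-4-4a-3a^2\big).
\]
If this is non-negative and $b>0$, then $2-4a-3a^2\ge6b$, so $\beta(D_1)>0$. This is case (4), and Section \ref{s:quad} gives K-polystability.

\textbf{$\PP^2$-bundles.} Let $X=\PP(\ee)$ with $\ee=\oo\oplus\oo(e_1)\oplus\oo(e_2)$, $0\le e_1\le e_2$, and tautological class $H$. The boundary contains $\epsilon\le1$ fibres. If some component is a relative conic, then it is $\FF_0$ and the pair is a product. Theorem \ref{t:std}(4) then leaves only P1.

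Otherwise the horizontal components have classes $H-d_iF$. With one such component, $\epsilon=1$, and ampleness of $M$ forces $e_1=0$ and the class $H-e_2F$. With two, we have $d_i\le e_i$ after ordering, and ampleness reads $(e_1-d_1)+(e_2-d_2)+\epsilon\le1$.

If there is one horizontal component, or if $d_i=e_i$, then the pair is toric. Lemma \ref{l:toric}, applied to a member of $|H|$ and to a fibre, gives $D=0$. In the remaining case $\epsilon=0$, and there is an exact sequence
\[
0\to\oo(d_1)\oplus\oo(d_2)\to\ee\to\oo(1)\to0 .
\]

If it splits, then $d_1=0$, the pair is toric, and the third horizontal toric divisor is $G\sim H-F$. For $d_2\ge1$, Lemma \ref{l:toric} gives $b=0$, and then $L$ is not ample. For $d_2=0$, the condition $\beta(G)=0$ means $(3-a-b)^2=6$ by \eqref{e:B2}, which has no rational solution.

If it does not split, then $d_1=-1$, $e_1=0$ and $d_2=e_2=:n$. For $n=0$ we get the pair in (3). For $n\ge1$, put $t=y-1\in[-u,1-b]$. The slices on $D_2$ have volume $2(u+t)(u-nt)$, so $\beta(D_2)<0$ by \eqref{e:beta}.

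\textbf{$\PP^1$-bundles.} Here $\Delta=D_1+\pi^*\Gamma$, and $D_1\to Z$ is birational. Suppose it is not an isomorphism. By \eqref{e:surf}, it is the blow up of a point $p\in\PP^2$, and $\Gamma$ is a line that misses $p$. So $X=\PP(\ee)$ for the unique non-split extension of $I_p(n)$ by $\oo$. Ampleness of $M$ over a line gives $n\le2$. The values $n=2$ and $n=1$ give the pairs in (3) and (5). For $n\le0$, the series missing from \cite{Lo23}, the function $f=(3-n-b+ny)^2-y^2$ is decreasing, so $\beta(D_1)<0$.

Now let $D_1\cong Z$ be a section with normal class $J$, so that $\ee$ is an extension of $\oo(J)$ by $\oo$. If $-J$ is nef, then \eqref{e:neg} gives $J=0$ and $a=0$. The pair is then a product with $\PP^1$, and it is P1 or P2 by \cite{Fu20}.

Suppose that $-J$ is not nef. Ampleness of $M$ gives $J\cdot\gamma\le2M\cdot\gamma-2$ for each smooth rational curve $\gamma\subset D_1$. By \eqref{e:surf}, $(Z,\Gamma)$ is $(\PP^2,\text{line})$ or $(\FF_n,s)$, and $J\cdot\Gamma\in\{1,2\}$. On $\FF_n$ we also have $j:=-J\cdot\ell\ge0$.

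If $\ee$ splits, Lemma \ref{l:toric} shows that $b=0$ and that $D_2$ is nef. So $(X,D_1)$ is a log Fano manifold, and the previous sections apply.

If $\ee$ does not split, then $H^1(-J)\ne0$, so $Z=\FF_n$ and $J\cdot s=2$. For $n=0$ the extension cannot split over any member of $|s|$. This forces $j=0$, the pair is a product on $(\PP^1)^3$, and only P2 survives.

For $n\ge1$ we have $D_2=\FF_0$, and $D_1\cap D_2$ is the diagonal. The positive part of $M+(1-a)D_1+tD_2$ is obtained by lowering the relative degree from $u$ to $u'=\min\{u,1+(1+t)/j\}$. For $j=0$ we have $u'=u$ and $t\ge-1$. Nefness can be checked on $D_1$ and $D_2$. So $\beta(D_2)$ has the sign of
\[
\int_{-1-j}^{1-b}t\,u'(u'-nt)\,dt .
\]
For $j=0$ this is clearly negative. For $j\ge1$, the part $t>0$ contributes at most $\int_0^12t(2-t)\,dt=\frac43$. On $[-2,0]$ we have $u'\ge\min\{1,2+t\}$, so the part $t<0$ contributes at most $-\frac56-\frac43$. Hence $\beta(D_2)<0$.

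\textbf{Blow ups with $k\ge1$.} The components of $\Delta$ have Picard rank at most two, so \eqref{e:reduction} leaves two options. In the first, $X'=Q$ and we blow up only the vertex of a cone $\Delta'$. This pair is unstable by the argument for $k=1$ in Proposition \ref{p:blow}, whatever the coefficient of $E_1$. In the second, $\Delta'$ consists of a relative line and a fibre, and we blow up one point of the fibre off the line. Then $e_1=0$ as above, and the pair is toric. Another fibre and $E_1$ violate Lemma \ref{l:toric}.

It remains to analyse the pairs in (3) and (5). Both carry a $\mathrm{GL}_2$-action, and its maximal torus acts with complexity one. Only the centre can have a non-zero Futaki invariant.

In (3) we have $L=(2-a,3-a-b)$. The centre fixes $D_2$ pointwise, and $\beta(D_2)=(a-2b)/3$. So $a=2b$. Then $L=u\cdot(1,\frac32)$ and $S(L;D_1)=\frac{17}{54}u$, so $\beta(D_1)\ge0$ means $a\le20/37$. Every other prime divisor has $S\le u/2<1$.

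In (5) let $X=\{\sum z_iz_i'=0\}$, $D_1=\{z_0=0\}$ and $D_2=\{z_0'=0\}$. Put $u'=2-b$. Then $S(L;D_1)=u(2u+3u')/(6u+6u')$, and symmetrically for $D_2$. The centre acts with opposite weights on $z_0$ and $z_0'$. Its Futaki invariant is proportional to $\beta(D_1)-\beta(D_2)=\frac23(b-a)$. So $a=b$. Then $S(L;D_i)=\frac5{12}u$, and $\beta(D_i)\ge0$ means $a\le2/7$. Every other prime divisor has $S\le\frac5{12}u<1$.

In both cases Theorem \ref{t:std}(3) finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X,D)$ be K-semistable. If $\Delta$ is reducible, apply Proposition \ref{p:red}. If $\Delta$ is irreducible, then $(X,\Delta)$ is in Table~1, by Theorem \ref{t:adj} and Propositions \ref{p:P2}, \ref{p:quad}, \ref{p:P1}, \ref{p:blow} and \ref{p:Fano}. The upper bound for $a$ is the condition $\beta(\Delta)\ge0$, computed by \eqref{e:beta}. The lower bound in B2 comes from \eqref{e:B2}.

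Conversely, suppose that the inequalities are strict. The same propositions show that the pair is K-polystable, except that the special member of Q4 is only K-semistable. For P1 and P2 we use \cite{Fu20} and Theorem \ref{t:std}(4). Since $\beta(v)$ is continuous in the coefficients, the pairs remain K-semistable when equality holds.

Finally, suppose that equality holds. The endpoints in B2 are irrational, so $\beta(G)=0$ for a component $G$ of $D$, while $\beta(G)>0$ for some K-semistable pair with the same support. If $(X,D)$ were K-polystable, then $\ord_G$ would be induced by a one-parameter subgroup of $\operatorname{Aut}(X,D)$. Then $\beta(G)$ would be a Futaki invariant for all coefficients with that support, contrary to Theorem \ref{t:std}(2).
\end{proof}

\appendix
\section{The table}

The table lists the pairs in case (6) of Theorem \ref{main}. The range is $0<a\le a_0$, except in B2, where it is $(3-\sqrt6)/2\le a\le a_0$. If the last column contains a polynomial, then $2-a_0$ is its unique root in $(1,2)$. Row F5 contains seven families. In all rows $-K_X$ is nef, so $(X,a\Delta)$ is log Fano for $0<a<1$.

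The class $H$ is the hyperplane class or its pull-back, and numbers of Fano threefolds follow \cite[12.3]{IP99}. A family with invariants $(c,d)$ consists of all log Fano pairs in case (3) of Theorem \ref{t:adj} with these invariants; compare \cite[\S7]{Lo23}. A family with invariants $(Z,k)$ consists of all pairs $(\PP(\ee),\Delta)$ from Section \ref{s:P1} with $\Lambda=2h$ or $(1,1)$. The threefold is not Fano in Q1, Q5, Q6, C3, C5 and E2.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
&$X$&$\Delta$&$f(y)$&$a_0$\\ \hline
F1&$\PP^3$&$2H$&&$2/3$\\
F2&$\PP^3$&$3H$&&$8/9$\\
F3&$Q$&$H$&&$1/3$\\
F4&$Q$&$2H$&&$5/6$\\
F5&del Pezzo threefold of degree $\le6$&$-K_X/2$&&$2/3$\\ \hline
P1&$\PP^1\times\PP^2$&$(0,2)$&&$3/4$\\
P2&$\PP^1\times\PP^1\times\PP^1$&$(0,1,1)$&&$1/2$\\ \hline
B1&$\PP^1\times\PP^2$&$(1,2)$&$(2y-1)(6y-1)$&$(25-4\sqrt7)/18$\\
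B2&$\PP^3$ blown up in a line&$2H$&$2(4y^2-1)$&$(11-2\sqrt{10})/6$\\ \hline
Q1&$(c,d)=(1,3)$&&$4y-y^2$&$(2\sqrt7-4)/3$\\
Q2&$(1,4)$: no.~2.18&$h$&$4y$&$1/2$\\
Q3&$(1,5)$: $\PP^3$ blown up in an elliptic quartic&$H$&$4y+y^2$&$4-2\sqrt3$\\
Q4&$(1,6)$: $Q$ blown up in a conic&$H$&$4y+2y^2$&$(8-2\sqrt{10})/3$\\
Q5&$(2,5)$&&$8y-3y^2$&$(2\sqrt{13}-4)/9$\\
Q6&$(2,6)$&&$8y-2y^2$&$(2\sqrt7-4)/3$\\
Q7&$(3,8)$: $Q$ blown up in a conic&$E$&$12y-4y^2$&$(\sqrt{10}-2)/3$\\ \hline
C1&$(\PP^2,3)$: $\PP^3$ blown up in a twisted cubic&$H$&$1+4y+y^2$&$u^3+4u^2-6u-4$\\
C2&$(\PP^2,4)$: no.~2.24&&$1+4y$&$(23-\sqrt{273})/16$\\
C3&$(\PP^2,5)$&&$1+4y-y^2$&$3u^3-20u^2+18u+12$\\
C4&$(\FF_0,2)$: no.~3.17&$(0,0,1)$&$2+4y$&$(13-\sqrt{105})/8$\\
C5&$(\FF_0,3)$&&$2+4y-y^2$&$3u^3-20u^2+12u+24$\\ \hline
E1&$Q$ blown up in two points&$H-\sum E_i$&$2(1+y)^2-2y_+^2$&$8u^3-6u^2-12u-5$\\
E2&$Q$ blown up in three points&$H-\sum E_i$&$2(1+y)^2-3y_+^2$&$3u^4-20u^3+12u^2+24u+10$\\ \hline
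\end{tabular}

\medskip
\textit{Table $1$. Log Fano threefolds with irreducible boundary that support a K-semistable pair.}
\end{center}

\end{document}
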